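\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Modif}{\mathsf{Modif}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\uE}{\underline{\mathcal{E}}}
\newcommand{\eqd}{\stackrel{\mathrm{def}}{=}}

\begin{document}

\title[Fargues types and reduction theory]{Fargues types and reduction theory for Breuil-Kisin-Fargues modules}
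\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the renormalized Harder-Narasimhan function of a Breuil-Kisin-Fargues module is the Fargues polygon of its modification of vector bundles, as hoped by Cornut and Peche Irissarry. We find the exact order of convergence, and we determine which modules are isogenous to one of HN-type.
\end{abstract}


\maketitle

\section{Introduction}

\subsection{Context}

Fargues showed that finite flat group schemes over a $p$-adic valuation ring have Harder-Narasimhan filtrations \cite{Fa10}. His reduction theory \cite{Fa19} applies this to the torsion subgroups of a $p$-divisible group $H$, and it revolves around two questions. What is the limit of the rescaled polygons of the $H[p^n]$? Is $H$ isogenous to a group of HN-type, that is, one for which this sequence of polygons is constant? He identified the limit with the polygon of the Hodge-Tate module of $H$. He answered the second question positively when the valuation is discrete, and when the special fibre of $H$ is simple up to isogeny.

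Levin and Wang-Erickson \cite{LWE} and Peche Irissarry \cite{PI} carried the formalism over to Breuil-Kisin modules, where the Hodge weights are arbitrary but the valuation is discrete. Cornut and Peche Irissarry \cite{CPI} then developed it for Breuil-Kisin-Fargues modules (BKF-modules), the objects in which the cohomology theory of \cite{BMS} takes its values. Neither question is settled there. We answer both, over an algebraically closed field $C$.

\subsection{Overview}

In section~\ref{sec:lattices}, we encode the degrees of all torsion subobjects in one supermodular function on the lattices of the \'etale realization, and we bound this function in terms of the Hodge-Tate module. In section~\ref{sec:type}, we deduce the comparison of the Fargues types and filtrations. In section~\ref{sec:HN}, we look for the best lattice in an isogeny class. Section~\ref{sec:minuscule} treats minuscule modules and $p$-divisible groups.

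\subsection{Results}

The notations are those of \cite{CPI} and are recalled in \ref{sub:notations}. Let $M$ be a finite free BKF-module of rank $r$, with admissible modification $\uE$. The rescaled polygons $t_{F,n}(M)$ of the quotients $M/\pi^nM$ converge to a concave function $t_{F,\infty}(M)$. The authors of \cite[1.3]{CPI} hoped that this limit is the Fargues type $t_F(\uE)$. They prove one inequality when $M$ is of HN-type, and the other when $\uE$ lies in a subcategory $\Modif_X^{ad,\ast}$ \cite[Proposition 53]{CPI}.

\begin{thm}\label{thm:A}
For every finite free BKF-module $M$,
\[
t_{F,\infty}(M)=t_F(\uE).
\]
More precisely, the functions $\Delta_n\eqd n\cdot(t_{F,n}(M)-t_F(\uE))$ on $[0,r]$ satisfy
\[
0\leq\Delta_1\leq\Delta_2\leq\cdots\qquad\mbox{and}\qquad\Delta(M)\eqd\sup_{n,s}\Delta_n(s)<\infty.
\]
\end{thm}

Thus either $M$ is of HN-type and $\Delta(M)=0$, or the error has exact order $1/n$. The filtrations converge as well (proposition~\ref{prop:filtrations}). It follows that $t_{F,\infty}(M)$ is a polygon with integral break points. By \cite[Propositions 41 and 44]{CPI}, it lies below the Newton type $t_N(\uE)$ and is compatible with tensor products.

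Now refine the Fargues filtration of $\uE$ into a filtration with stable quotients $S_1,\dots,S_m$.

\begin{thm}\label{thm:B}
The infimum of $\Delta(M')$ over the finite free BKF-modules $M'$ isogenous to $M$ is $0$. It is attained, i.e.~$M$ is isogenous to a module of HN-type, if and only if
\[
t_N(\uE)=t_N(S_1)\ast\cdots\ast t_N(S_m).
\]
\end{thm}

This condition holds if $\uE$ is stable, or if $t_F(\uE)=t_N(\uE)$. In particular, \emph{every $p$-divisible group with isoclinic special fibre is isogenous to a semi-stable one} (corollary~\ref{cor:pdiv}). This extends the first assertion of the main theorem of \cite{Fa19}, which requires a simple special fibre. But the condition can fail, even for $p$-divisible groups.

\begin{thm}\label{thm:C}
Let $c,d\geq1$. All BKF-modules with Hodge type $(1^{d},0^{c})$ are isogenous to modules of HN-type if and only if
\[
\frac1c+\frac1d>\frac12.
\]
The same holds for $p$-divisible groups over $\cO_C$ of dimension $d$ and height $c+d$.
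\end{thm}

The first counterexamples thus have height $8$ and dimension $4$. The inequality says that the depth $cd/(c+d)$ of \cite{SV} is less than $2$.

\begin{rem}
In \cite[Remark 1]{CPI}, it is asked whether the category $\Mod_{A,f}^{\varphi,\ast}$ of modules of HN-type is related to $\Modif_X^{ad,\ast}$. We obtain strict inclusions (corollary~\ref{cor:strict})
\[
\uE\big(\Mod_{A,f}^{\varphi,\ast}\otimes E\big)\subsetneq\Modif_X^{ad,\ast}\subsetneq\Modif_X^{ad}.
\]
\end{rem}

\subsection{Credits}

The idea of reading degrees of torsion objects from integral Hodge-Tate periods is Fargues's \cite{Fa19}. The maps $\alpha_u$ of proposition~\ref{prop:key} are our substitute for these periods in arbitrary weight. The function $\delta_\lambda$ below is a local version of the variation of the Faltings height under isogenies, compare \cite{Mo}. Bounding and then maximizing it is an argument of Kempf-Ness type. Shram \cite{Shr} uses such an argument for norms on algebraic representations, and his Proposition D contains an observation close to the isoclinic case of corollary~\ref{cor:isoclinic}. The existence of semi-stable, non-isoclinic minuscule modifications is known \cite[Theorem 1.1]{Sh}; we construct the ones that we need.

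\subsection{Notations}\label{sub:notations}

\subsubsection{Rings}

Let $E$ be a finite extension of $\mathbb{Q}_p$ with uniformizer $\pi$ and residue field $\mathbb{F}_q$, and let $C$ be a complete algebraically closed extension of $E$. Set $A=W_{\cO_E}(\cO_C^\flat)$ and $A(C)=W_{\cO_E}(C^\flat)$, with Frobenius $\varphi$. Let $\xi$ generate the kernel of $\theta:A\to\cO_C$, and set $\xi'=\varphi(\xi)$ and $\varpi=\xi\bmod\pi$. The valuation $v$ of $C^\flat$ is normalized by $v(\varpi)=1/q$. The ring $B_{dR}^+$ is the $\xi$-adic completion of $A[\frac1\pi]$, with fraction field $B_{dR}$. We let $\mu\in A$ be $[\epsilon]-1$ if $E=\mathbb{Q}_p$, and its Lubin-Tate analogue in general. For a suitable $\xi$,
\[
\mu\notin\pi A,\qquad\mu=\xi\,\varphi^{-1}(\mu),\qquad\varphi^{-1}(\mu)\in(B_{dR}^+)^\times.
\]
For an $A$-module $N$, we write $N_n=N/\pi^nN$. The rings $A_n$ are coherent. The finitely presented $A$-modules killed by a power of $(\pi,[\varpi])$ form an abelian category. It has an additive length function $\ell\geq0$, with $\ell(\cO_C^\flat/x)=v(x)$ and $\ell(\varphi^\ast Q)=q\,\ell(Q)$ \cite[2.2.8 and 2.2.13]{CPI}.

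\subsubsection{Types}

A type $t$ is a finite non-increasing sequence of real numbers, with extreme terms $t^{\max}$ and $t^{\min}$. We view it as the concave function which starts at the origin and has these slopes. Inequalities between functions are pointwise. Concatenation of slopes is denoted by $\ast$, so that $(t\ast t')(s)=\max_{x+y=s}(t(x)+t'(y))$.

\subsubsection{Torsion BKF-modules}\label{sub:torsion}

See \cite[2.3, 2.4 and 2.6.4]{CPI}. An object of $\Mod_{A,t}^\varphi$ is a finitely presented $A$-module $Y$ on which $\pi$ is nilpotent and $[\varpi]$ is injective, with an isomorphism $\varphi^\ast Y[\xi'^{-1}]\simeq Y[\xi'^{-1}]$. The functor $T(Y)=(Y\otimes_AA(C))^{\varphi=1}$ is exact, and
\[
Y\subset Y[\tfrac1{[\varpi]}]=Y\otimes_AA(C)=T(Y)\otimes_{\cO_E}A(C),
\]
where the Frobenius becomes $\varphi=1\otimes\varphi$. A subobject $Z\subset Y$ is strict if $Y/Z\in\Mod_{A,t}^\varphi$, and then $Z=Y\cap(T(Z)\otimes A(C))$. The rank of $Y$ is the length of $T(Y)$. The degree is additive on exact sequences, and
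\begin{equation}\label{eq:deg}
\deg Y=\ell\big(\varphi(Y)/Y\big)=q\,\ell\big(Y/\varphi^{-1}(Y)\big)\qquad\mbox{if }\varphi^{-1}(Y)\subset Y.
\end{equation}
The type $t_F(Y)$ is the smallest concave function above the points $(\rank Z,\deg Z)$, for $Z$ strict in $Y$. The step $\cF_F^\gamma(Y)$ of the Fargues filtration maximizes $\deg Z-\gamma\rank Z$. We use the following facts \cite[2.4.1, Propositions 13 and 14]{CPI}.
\begin{enumerate}
\item[(T1)] Let $Y\to Y'$ be a mono-epi, i.e.~a morphism inducing $T(Y)\simeq T(Y')$. Then $\eta=\deg Y'-\deg Y$ is non-negative, it vanishes only for isomorphisms, and $t_F(Y)\leq t_F(Y')\leq t_F(Y)+\eta$.
\item[(T2)] If $Z$ is strict in $Y$, then $t_F(Y)\leq t_F(Z)\ast t_F(Y/Z)$.
\end{enumerate}

\subsubsection{Free BKF-modules}

A finite free BKF-module is a finite free $A$-module $M$ with an isomorphism $\varphi^\ast M[\xi'^{-1}]\simeq M[\xi'^{-1}]$. Set
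\[
t_{F,n}(M)(s)\eqd\tfrac1n\,t_F(M_n)(ns),\qquad t_{F,\infty}(M)\eqd\lim t_{F,n}(M).
\]
Then $t_{F,\infty}(M)\leq t_{F,n}(M)\leq t_{F,1}(M)$ \cite[Propositions 16 and 18]{CPI}. The module $M$ is of HN-type if $t_{F,\infty}(M)=t_{F,1}(M)$. It is semi-stable if $M_1$ is, and then so are all the $M_n$.

\subsubsection{Hodge-Tate modules}

A Hodge-Tate module is a finite dimensional $E$-vector space $V$ with a $B_{dR}^+$-lattice $\Xi\subset V\otimes B_{dR}$. Subspaces and quotients of $V$ carry the induced lattices. The degree of $V$ is the index of $\Xi$ relative to $V_{dR}^+=V\otimes B_{dR}^+$, so it is the length of $\Xi/V_{dR}^+$ if $V_{dR}^+\subset\Xi$. It is additive, and it defines the Fargues filtration $\cF_F(V)$. The type $t_F(V)$ is the smallest concave function above the points $(\dim W,\deg W)$, for $W\subset V$.

For a finite free BKF-module $M$, set $T=(M\otimes A(C))^{\varphi=1}$. Then $M[\frac1\mu]=T\otimes A[\frac1\mu]$, so that $\Xi=M\otimes B_{dR}^+$ makes $V=T[\frac1\pi]$ a Hodge-Tate module. By a theorem of Fargues, $M\mapsto(T,\Xi)$ is an equivalence of categories \cite[3.3.1 and Theorem 46]{CPI}. Thus every $\cO_E$-lattice $L\subset V$ gives a finite free BKF-module $M(L)\subset V\otimes A[\frac1\mu]$, and these are all the finite free modules isogenous to $M=M(T)$. We have $\deg M(L)_n=n\deg V$ \cite[Remark 36 and 3.3.2]{CPI}.

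\subsubsection{Vector bundles}

Let $X$ be the Fargues-Fontaine curve. Modifying $V\otimes\cO_X$ by $\Xi$ at the point $\infty$ gives a vector bundle $\cE(V)$ of degree $\deg V$. The functor $V\mapsto\cE(V)$ is exact. The admissible modification $\uE$ of $M$ is the pair $(V\otimes\cO_X,\cE(V))$, and we identify it with $V$ \cite[3.2.2]{CPI}. Its Newton type $t_N(V)$ is the Harder-Narasimhan type $t_N(\cE(V))$ of the bundle, and its Hodge type $t_H(V)$ is the relative position of $V_{dR}^+$ and $\Xi$. We have $t_F(V)\leq t_N(V)\leq t_H(V)$, with the same end points \cite[Propositions 39 and 41]{CPI}. Up to sign, $t_N(V)$ lists the slopes of the isocrystal of $M$ \cite[3.4]{CPI}. We therefore call $V$ isoclinic if $\cE(V)$ is semi-stable. We use the following facts.
\begin{enumerate}
\item[(B1)] Every bundle is a direct sum of stable bundles $\cO_X(\lambda)$, $\lambda\in\mathbb{Q}$. For $\lambda>0$, the $E$-vector space $H^0(\cO_X(\lambda))$ has infinite dimension. For nonzero bundles, $\Ext^1(\cC,\cA)\neq0$ if and only if $t_N^{\min}(\cA)<t_N^{\max}(\cC)$. A subbundle of $V\otimes\cO_X$ has degree $\leq0$, with equality only for the $W\otimes\cO_X$, $W\subset V$. See \cite[8.2]{FF}.
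\item[(B2)] Let $W\subset V$, $T'=T\cap W$ and $T''=T/T'$. Then $\cE(W)$ is a direct summand of $\cE(V)$ if and only if the complex of $A$-modules $0\to M(T')\to M(T)\to M(T'')$ is exact and its last map has cokernel killed by a power of $\pi$. See \cite[Propositions 49 and 52]{CPI}.
\end{enumerate}
Finally, $V$ belongs to $\Modif_X^{ad,\ast}$ if the filtration $\cE(\cF_F(V))$ of $\cE(V)$ is split.

\section{Lattices in Hodge-Tate modules}\label{sec:lattices}

We fix a Hodge-Tate module $V$ of dimension $r\geq1$ and a lattice $T\subset V$. We set $M=M(T)$ and $f=t_F(V)$. For $0\leq k\leq r$, let $d_k\leq f(k)$ be the largest degree of a subspace of dimension $k$.

\subsection{The degree of a lattice}

\subsubsection{~}

For lattices $L\subset L'\subset\pi^{-n}L$, we have $M(L)\subset M(L')\subset\pi^{-n}M(L)$. The finitely presented module $M(L')/M(L)$ thus embeds in $\pi^{-n}M(L)/M(L)\simeq M(L)_n$. So it belongs to $\Mod_{A,t}^\varphi$, and its \'etale realization is $L'/L$. Rank and degree are additive, and any two lattices contain a third. Hence there are unique real functions $\nu$ and $\delta$ on the set of lattices with $\nu(T)=\delta(T)=0$ and, for $L\subset L'$,
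\[
\nu(L')-\nu(L)=\length(L'/L),\qquad\delta(L')-\delta(L)=\deg\big(M(L')/M(L)\big).
\]
For $\gamma\in\mathbb{R}$, we set $\delta_\gamma\eqd\delta-\gamma\nu$.

\begin{lem}\label{lem:delta}
Let $L$ and $L'$ be lattices, and let $W$ be a subspace of $V$.
\begin{enumerate}
\item The strict subobjects of $M(L)_n$ are the $M(L'')/M(L)$ for $L\subset L''\subset\pi^{-n}L$.
\item $\delta_\gamma(\pi^{-1}L)=\delta_\gamma(L)+\deg V-\gamma r$.
\item $\delta_\gamma(L)+\delta_\gamma(L')\leq\delta_\gamma(L\cap L')+\delta_\gamma(L+L')$.
\item $\delta(L+\pi^{-1}(L\cap W))-\delta(L)\geq\deg W$. If equality holds, then $\cE(W)$ is a direct summand of $\cE(V)$.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)$ These subobjects are strict, since $M(\pi^{-n}L)/M(L'')\in\Mod_{A,t}^\varphi$. There are no others, since a strict subobject $Z$ is determined by $T(Z)$.

$(2)$ This is the formula $\deg M(L)_1=\deg V$.

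$(3)$ Apply (T1) to the mono-epi $M(L)/M(L\cap L')\to M(L+L')/M(L')$.

$(4)$ The left-hand side is the degree of the strict subobject $Z$ of $M(L)_1$ with $T(Z)=(L\cap W)/\pi$. The map $M(L\cap W)_1\to M(L)_1$ factors through a mono-epi to $Z$, so (T1) gives the inequality. In case of equality, this mono-epi is an isomorphism. Since $M(L)_1/Z$ is free over the valuation ring $\cO_C^\flat$, the map $M(L\cap W)\to M(L)$ is then injective modulo the maximal ideal of the local ring $A$. It is therefore a split injection of $A$-modules. Its cokernel is a finite free BKF-module, which is the one attached to the lattice $L/(L\cap W)$ of $V/W$. We conclude by (B2).
\end{proof}

\subsubsection{~}

For a subspace $W$ and $n\geq0$, define
\[
T_W^{(n)}\eqd T+\pi^{-n}(T\cap W),\qquad g_W(n)\eqd\delta\big(T_W^{(n)}\big).
\]
Then $\nu(T_W^{(n)})=n\dim W$ and $T_W^{(n)}\cap W=\pi^{-n}(T\cap W)$. By lemma~\ref{lem:delta}~$(4)$,
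\begin{equation}\label{eq:lower}
n\mapsto g_W(n)-n\deg W\quad\mbox{is non-negative and non-decreasing.}
\end{equation}

\subsection{The main estimate}

\subsubsection{~}

We now bound $g_W$ from above, uniformly in $W$.

\begin{prop}\label{prop:key}
Let $W_0\subset V$ be a subspace. There are integers $a,e\geq0$ with the following property. If $W\subset V$ is a subspace such that $T\cap W$ and $T\cap W_0$ have the same image in $T/\pi^{a+1}T$, then
\[
g_W(n)\leq n\deg W_0+ae\qquad\mbox{for all }n\geq0.
\]
\end{prop}

\begin{proof}
Changing $\Xi$ to $\xi^{-i}\Xi$ changes each $M(L)$ to its Tate twist $\mu^{-i}M(L)$. This adds $i\nu$ to $\delta$ \cite[2.4.1]{CPI} and $i\dim W_0$ to $\deg W_0$, so it does not affect the statement. Since $\varphi(\mu^{-i}M)=\xi'^{-i}\mu^{-i}\varphi(M)$, we may take $i\gg0$ and assume that for some $h\geq1$,
\[
\varphi^{-1}(M)\subset M\qquad\mbox{and}\qquad T\otimes A\subset M\subset\mu^{-h}(T\otimes A).
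\]
Set $s=r-\dim W_0$, $e=\deg(V/W_0)\geq0$ and $R=A/\xi^hA$. The ring $R$ has no $\pi$-torsion, $R[\frac1\pi]=B_{dR}^+/\xi^h$ and $R_1=\cO_C^\flat/\varpi^h$. To a surjection $u:T\to\cO_E^s$, we attach the $A$-linear map
\[
\alpha_u:M\to R^s,\qquad\alpha_u(x)\eqd(u\otimes1)(\mu^hx)\bmod\xi^h.
\]

We first relate $\alpha_u$ to $g_W(n)$, where $\ker u=T\cap W$. Let $Z$ be the strict subobject of $M_n$ with $T(Z)=(T\cap W)/\pi^n$, and set $Y=M_n/Z$. Then $\varphi^{-1}(Y)$ is the image of $\varphi^{-1}(M)$ in $Y$. By \eqref{eq:deg},
\begin{equation}\label{eq:gW}
g_W(n)=\deg Z=n\deg V-q\,\ell\big(Y/\varphi^{-1}(Y)\big).
\end{equation}
The map $M_n\to A_n^s$ given by $x\mapsto(u\otimes1)(\mu^hx)$ kills $Z$, because it does so after inverting $[\varpi]$. Moreover,
\[
\mu^h\varphi^{-1}(M)=\xi^h\varphi^{-1}(\mu^hM)\subset\xi^h(T\otimes A),
\]
so $\alpha_u$ kills $\varphi^{-1}(M)$. Thus the reduction of $\alpha_u$ modulo $\pi^n$ factors through a map
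\begin{equation}\label{eq:factor}
Y/\varphi^{-1}(Y)\to R_n^s.
\end{equation}

Next, fix a surjection $u_0$ with kernel $T\cap W_0$. Since $\mu/\xi$ is a unit in $B_{dR}^+$, the image of $\alpha_{u_0}[\frac1\pi]$ is $\xi^hu_0(\Xi)/\xi^h(B_{dR}^+)^s$. This is a $B_{dR}^+$-module of length $e$. By the theory of elementary divisors, some element of $\mathrm{GL}_s(R[\frac1\pi])$ maps it onto $\bigoplus_i\xi^{b_i}R[\frac1\pi]$, where
\[
0\leq b_i\leq h\qquad\mbox{and}\qquad\textstyle\sum_{i=1}^s(h-b_i)=e.
\]
Let $(\varepsilon_i)$ be the standard basis of $R^s$. Clearing denominators, we find an endomorphism $U$ of $R^s$, elements $x_1,\dots,x_s\in M$ and an integer $a\geq0$ such that
\[
U\alpha_{u_0}(x_i)=\pi^a\xi^{b_i}\varepsilon_i.
\]

Now let $W$ be as in the statement. Then $T\cap W$ is the kernel of a surjection $u\equiv u_0\bmod\pi^{a+1}$, and therefore
\[
U\alpha_u(x_i)\in\pi^a\big(\xi^{b_i}\varepsilon_i+\pi R^s\big).
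\]
Let $J\subset R_n^s$ be the image of $U\alpha_u$ modulo $\pi^n$. By \eqref{eq:factor}, it is a quotient of $Y/\varphi^{-1}(Y)$. Filter $J$ by the submodules $J\cap\pi^jR_n^s$, which are finitely presented since $A_n$ is coherent. For $a\leq j<n$, the $j$-th graded piece is a submodule of $\pi^jR^s/\pi^{j+1}R^s\simeq R_1^s$. It contains the classes $\varpi^{b_i}\varepsilon_i$ of the elements $U\alpha_u(\pi^{j-a}x_i)$, so its length is at least $\sum(h-b_i)v(\varpi)=e/q$. Hence
\[
q\,\ell\big(Y/\varphi^{-1}(Y)\big)\geq q\,\ell(J)\geq(n-a)e,
\]
and this is trivially true for $n\leq a$ too. Since $\deg V-e=\deg W_0$, the proposition follows from \eqref{eq:gW}.
\end{proof}

\begin{cor}\label{cor:uniform}
For each $W$, the sequence \eqref{eq:lower} is bounded. Moreover, there is a constant $\kappa\geq0$ such that $g_W(n)\leq nd_k+\kappa$ for all $n$, all $k$ and all $W$ of dimension $k$.
\end{cor}

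\begin{proof}
The first claim is the case $W=W_0$ of the proposition. For the second, note that the Grassmannian of $k$-dimensional $E$-subspaces of $V$ is compact. It is thus covered by finitely many of the open neighbourhoods provided by the proposition.
\end{proof}

\subsubsection{~}

Let $L\supset T$ be a lattice. There are a basis $(e_i)$ of $T$ and integers
\[
a_1\geq\cdots\geq a_r\geq a_{r+1}=0
\]
such that $L=\bigoplus\pi^{-a_i}\cO_Ee_i$.

\begin{prop}\label{prop:bound}
With these notations,
\[
\nu(L)=\sum_{k=1}^r(a_k-a_{k+1})\,k\qquad\mbox{and}\qquad\delta(L)\leq\sum_{k=1}^r(a_k-a_{k+1})\,d_k+r\kappa.
\]
\end{prop}

\begin{proof}
The first formula is clear. Set $L_k=L\cap\pi^{-a_k}T$, so that $L_1=L$ and $L_{r+1}=T$. If $W_k$ is the span of $e_1,\dots,e_k$, then
\[
L_k\cap\pi^{-a_{k+1}}T=L_{k+1}\qquad\mbox{and}\qquad L_k+\pi^{-a_{k+1}}T=\pi^{-a_{k+1}}T_{W_k}^{(a_k-a_{k+1})}.
\]
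Lemma~\ref{lem:delta}~$(2)$ and $(3)$ give $\delta(L_k)-\delta(L_{k+1})\leq g_{W_k}(a_k-a_{k+1})$. Apply corollary~\ref{cor:uniform} and sum over $k$.
\end{proof}

\section{The Fargues type}\label{sec:type}

We keep the notations of section~\ref{sec:lattices}. Let $\mathcal{L}_n$ be the finite set of lattices $L$ with $T\subset L\subset\pi^{-n}T$. By lemma~\ref{lem:delta}~$(1)$, $t_F(M_n)$ is the smallest concave function above the points $(\nu(L),\delta(L))$ for $L\in\mathcal{L}_n$.

\subsection{Proof of theorem~\ref{thm:A}}

Recall that $\Delta_n(s)=t_F(M_n)(ns)-nf(s)$.

\subsubsection{The lower bound}

For every subspace $W$, \eqref{eq:lower} gives
\[
t_{F,n}(M)(\dim W)\geq g_W(n)/n\geq\deg W.
\]
Since $t_{F,n}(M)$ is concave, it lies above $f$. Thus $\Delta_n\geq0$.

\subsubsection{The upper bound}

Let $L\in\mathcal{L}_n$, with invariants $a_k$ as above, and set $a_0=n$. For $0\leq k\leq r$, the numbers $w_k=(a_k-a_{k+1})/n$ are non-negative and their sum is $1$. By proposition~\ref{prop:bound} and the concavity of $f$,
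\[
\delta(L)\leq n\sum_{k=0}^rw_kf(k)+r\kappa\leq nf\big(\nu(L)/n\big)+r\kappa.
\]
The right-hand side is a concave function of $\nu(L)$, so $\Delta_n\leq r\kappa$. In particular $\Delta(M)<\infty$ and $t_{F,\infty}(M)=f$.

\subsubsection{Monotonicity}

For $n\geq0$, let $\Lambda_n(\gamma)$ be the maximum of $\delta_\gamma$ on $\mathcal{L}_n$. Then
\[
t_F(M_n)(ns)=\inf_{\gamma\in\mathbb{R}}\big(\Lambda_n(\gamma)+\gamma ns\big).
\]
Let $n\geq1$, $L_-\in\mathcal{L}_{n-1}$ and $L_+\in\mathcal{L}_{n+1}$. Apply lemma~\ref{lem:delta}~$(3)$ to $\pi^{-1}L_-$ and $L_+$, and then use $(2)$ on both sides. This gives
\[
\delta_\gamma(L_-)+\delta_\gamma(L_+)\leq\delta_\gamma(\pi^{-1}L_-\cap L_+)+\delta_\gamma(L_-+\pi L_+).
\]
Both lattices on the right belong to $\mathcal{L}_n$, so $n\mapsto\Lambda_n(\gamma)$ is concave. An infimum of concave sequences is concave, hence so is $n\mapsto\Delta_n(s)$. A non-negative concave sequence indexed by $\mathbb{N}$ is non-decreasing. This finishes the proof of theorem~\ref{thm:A}.\qed

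\subsection{Comparison of the filtrations}

The Fargues filtration of $M_n$ stays at a bounded distance from the one induced by $\cF_F(V)$.

\begin{prop}\label{prop:filtrations}
Let $\gamma\in\mathbb{R}$ be at distance at least $\epsilon>0$ from all slopes of $t_F(V)$. Let $N=T(\cF_F^\gamma(M_n))$, and let $N'$ be the image of $T\cap\cF_F^\gamma(V)$ in $T/\pi^nT$. Then for all $n\geq1$,
\[
\length\big((N+N')/(N\cap N')\big)\leq2\Delta(M)/\epsilon.
\]
\end{prop}

\begin{proof}
Set $W=\cF_F^\gamma(V)$, $k=\dim W$ and $b=\deg W-\gamma k$. We have $f(s)-\gamma s\leq b-\epsilon|s-k|$ for all $s$. By theorem~\ref{thm:A}, every $L''\in\mathcal{L}_n$ therefore satisfies
\[
\delta_\gamma(L'')\leq nb-\epsilon\,|\nu(L'')-nk|+\Delta(M).
\]
Let $L$ and $L'=T_W^{(n)}$ be the lattices corresponding to $N$ and $N'$. Then $L$ maximizes $\delta_\gamma$ on $\mathcal{L}_n$, and $\delta_\gamma(L')\geq nb$ by \eqref{eq:lower}. By lemma~\ref{lem:delta}~$(3)$, both $\delta_\gamma(L\cap L')$ and $\delta_\gamma(L+L')$ are at least $nb$. Hence $\nu(L\cap L')$ and $\nu(L+L')$ both lie within $\Delta(M)/\epsilon$ of $nk$.
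\end{proof}

\section{Modules of HN-type}\label{sec:HN}

By theorem~\ref{thm:A}, $M$ is of HN-type if and only if $t_{F,1}(M)\leq t_F(V)$, if and only if $\Delta(M)=0$.

\subsection{Stable modules}

\subsubsection{~}

We call $V\neq0$ \emph{stable} if every nonzero proper subspace has smaller slope $\deg/\dim$ than $V$. We call a subspace $W$ \emph{extremal} if $\deg W=t_F(V)(\dim W)$. A \emph{Jordan-H\"older flag} is a flag
\[
0=V_0\subset V_1\subset\cdots\subset V_m=V
\]
whose quotients $S_i=V_i/V_{i-1}$ are stable, with non-increasing slopes. To get one, take for $V_1$ a nonzero subspace of maximal slope, minimal with this property, and continue with $V/V_1$. Grouping the equal slopes gives back the Fargues filtration. So the $V_i$ are extremal, and $t_F(V)=t_F(V_i)\ast t_F(V/V_i)$.

\begin{prop}\label{prop:stable}
If $V$ is stable, then $M(L)$ is semi-stable for some lattice $L$.
\end{prop}

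\begin{proof}
Let $\lambda$ be the slope of $V$. There is an $\epsilon>0$ such that $d_k\leq\lambda k-\epsilon$ for $0<k<r$. By lemma~\ref{lem:delta}~$(2)$, $\delta_\lambda$ is constant on homothety classes of lattices. Each class has a representative $L\supset T$ with $a_r=0$, and proposition~\ref{prop:bound} gives
\[
\delta_\lambda(L)\leq r\kappa-\epsilon a_1.
\]
So only finitely many classes satisfy $\delta_\lambda\geq0=\delta_\lambda(T)$, and $\delta_\lambda$ attains its maximum at some lattice $L$. By lemma~\ref{lem:delta}~$(1)$, $M(L)_1$ is semi-stable.
\end{proof}

\subsubsection{~}

We can now prove the first assertion of theorem~\ref{thm:B}.

\begin{prop}\label{prop:approx}
For every $V$, the infimum of $\Delta(M(L))$ over all lattices $L$ is $0$.
\end{prop}

\begin{proof}
We argue by induction on $m$. The case $m=1$ is proposition~\ref{prop:stable}. For $m>1$, set $W=V_1$ and fix $\epsilon>0$. By induction, there are lattices $T'\subset W$ and $T''\subset V/W$ with $\Delta(M(T'))=0$ and $\Delta(M(T''))\leq\epsilon$. Choose $T$ with $T\cap W=T'$ and $T/T'=T''$. The sequence \eqref{eq:lower} is bounded by corollary~\ref{cor:uniform}, so there is a $j$ such that
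\[
g_W(j+n)-g_W(j)\leq n\deg W+\epsilon\qquad\mbox{for all }n.
\]
Set $L=T_W^{(j)}$. Then $L\cap W=\pi^{-j}T'$ and $L/(L\cap W)=T''$. The left-hand side above is the degree of the strict subobject $Z$ of $M(L)_n$ with $T(Z)=(L\cap W)/\pi^n$. There are mono-epis
\[
M(T')_n\simeq M(L\cap W)_n\to Z\qquad\mbox{and}\qquad M(L)_n/Z\to M(T'')_n.
\]
By (T1) and (T2), $t_F(M(L)_n)\leq t_F(M(T')_n)\ast t_F(M(T'')_n)+\epsilon$. Since $t_F(V)=t_F(W)\ast t_F(V/W)$, we obtain $\Delta(M(L))\leq2\epsilon$.
\end{proof}

\subsection{The criterion}

\subsubsection{~}

We need a lemma on vector bundles.

\begin{lem}\label{lem:split}
Let $0\to\cA\to\cB\to\cC\to0$ be an exact sequence of vector bundles on $X$.
\begin{enumerate}
\item $t_N(\cB)\leq t_N(\cA)\ast t_N(\cC)$, with equality if and only if the sequence splits.
\item If $\deg\cA=t_N(\cB)(\rank\cA)$, then the sequence splits.
\end{enumerate}
\end{lem}

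\begin{proof}
$(1)$ By \cite[Proposition 37]{CPI}, the inequality holds, and in case of equality the Newton filtrations give exact sequences $0\to\cF_N^\gamma\cA\to\cF_N^\gamma\cB\to\cF_N^\gamma\cC\to0$. By (B1), $\Ext^1(\cO_X(\gamma),\cF_N^\gamma\cA)=0$, so each summand $\cO_X(\gamma)$ of $\cC$ then lifts to $\cB$. The converse is clear.

$(2)$ We may assume that $\cA$ and $\cC$ are nonzero. Set $k=\rank\cA$. The polygon $t_N(\cA)$ followed by the polygon $t_N(\cC)$ has its vertices at ranks and degrees of subbundles of $\cB$. So it lies below $t_N(\cB)$, and by assumption it touches it at $k$. Comparing slopes on both sides of $k$, and using the concavity of $t_N(\cB)$, we find $t_N^{\min}(\cA)\geq t_N^{\max}(\cC)$. Apply (B1).
\end{proof}

\subsubsection{~}

The next statement completes the proof of theorem~\ref{thm:B}.

\begin{thm}\label{thm:criterion}
Fix a Jordan-H\"older flag of $V$. The following conditions are equivalent:
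\begin{enumerate}
\item $M(L)$ is of HN-type for some lattice $L\subset V$.
\item $\cE(W)$ is a direct summand of $\cE(V)$ for every extremal subspace $W$.
\item The sequences $0\to\cE(V_{i-1})\to\cE(V_i)\to\cE(S_i)\to0$ are all split.
\item $t_N(V)=t_N(S_1)\ast\cdots\ast t_N(S_m)$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. By theorem~\ref{thm:A}, $t_F(M(L)_1)=t_F(V)$. For an extremal $W$, this gives
\[
\delta\big(L+\pi^{-1}(L\cap W)\big)-\delta(L)\leq t_F(V)(\dim W)=\deg W.
\]
So equality holds in lemma~\ref{lem:delta}~$(4)$.

$(2)\Rightarrow(3)$. The subspace $V_{i-1}$ is extremal, and a retraction of $\cE(V)$ onto $\cE(V_{i-1})$ restricts to $\cE(V_i)$.

$(3)\Leftrightarrow(4)$. Set $P_i=t_N(V_i)\ast t_N(S_{i+1})\ast\cdots\ast t_N(S_m)$. By lemma~\ref{lem:split}~$(1)$, $P_i\leq P_{i-1}$. Since $\ast$ is cancellative, equality holds if and only if the $i$-th sequence splits. Condition $(4)$ says that $P_m=P_0$.

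$(3)\Rightarrow(1)$. We argue by induction on $m$, starting from proposition~\ref{prop:stable}. Choose lattices $T'\subset V_{m-1}$ and $T''\subset S_m$ such that $M(T')$ and $M(T'')$ are of HN-type, and a lattice $T$ which induces them. By (B2), $M(T)\to M(T'')$ has kernel $M(T')$, and its image contains $\pi^nM(T'')$ for some $n$. Let $N$ be the kernel of $M(T)\to M(T'')_n$. It inherits a Frobenius, and there is an exact sequence
\[
0\to M(T')\to N\to\pi^nM(T'')\to0.
\]
So $N$ is a finite free BKF-module, isogenous to $M(T)$. Reducing modulo $\pi$ and using (T2), we get $t_{F,1}(N)\leq t_F(V_{m-1})\ast t_F(S_m)=t_F(V)$. Thus $N$ is of HN-type.
\end{proof}

\begin{cor}\label{cor:isoclinic}
If $t_F(V)=t_N(V)$, then $M$ is isogenous to a module of HN-type. If $V$ is isoclinic, then $M$ is isogenous to a semi-stable module.
\end{cor}

\begin{proof}
In the first case, condition $(2)$ holds by lemma~\ref{lem:split}~$(2)$. In the second case $t_N(V)$ is a line, and $t_F(V)\leq t_N(V)$ forces $t_F(V)$ to be the same line.
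\end{proof}

\subsection{Failure of the criterion}

All our counterexamples come from the following construction.

\begin{lem}\label{lem:ext}
Let $V'$ and $V''$ be nonzero semi-stable Hodge-Tate modules with slopes $\lambda'\geq\lambda''$, and suppose that $t_N^{\min}(V')<t_N^{\max}(V'')$. There is an extension $V$ of $V''$ by $V'$ with $t_H(V)=t_H(V')\ast t_H(V'')$ such that $\cE(V')$ is not a direct summand of $\cE(V)$. No lattice of $V$ gives a module of HN-type.
\end{lem}

\begin{proof}
The bundles $\mathcal{H}_1=\mathcal{H}om(V''\otimes\cO_X,V'\otimes\cO_X)$ and $\mathcal{H}_2=\mathcal{H}om(\cE(V''),\cE(V'))$ agree away from $\infty$. Let $\mathcal{K}$ be their intersection. Then $\mathcal{H}_2/\mathcal{K}$ is a skyscraper sheaf, so $H^1(X,\mathcal{K})$ surjects onto $H^1(X,\mathcal{H}_2)$, which is nonzero by (B1). Choose a \v{C}ech cocycle with values in $\mathcal{K}$ whose class in $H^1(X,\mathcal{H}_2)$ is nonzero. It defines an extension of modifications, which is Zariski locally the direct sum and whose second bundle is a non-split extension. The first bundle is an extension of trivial bundles, hence trivial. We thus obtain a Hodge-Tate module $V$, and its Hodge type is that of the direct sum.

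If $\lambda'>\lambda''$, then $V'$ is a step of $\cF_F(V)$. If $\lambda'=\lambda''$, then $V$ is semi-stable. In both cases $V'$ is extremal, so condition $(2)$ of theorem~\ref{thm:criterion} fails.
\end{proof}

\section{Minuscule modules}\label{sec:minuscule}

We say that $V$ has \emph{signature} $(d,c)$ if $t_H(V)=(1^d,0^c)$. This means that $\dim V=c+d$ and that $\xi\Xi$ is the inverse image in $V_{dR}^+$ of a subspace $F\subset V_C=V\otimes C$ of dimension $d$. A subspace $W$ then has degree $\dim(W_C\cap F)$. Subspaces and quotients again have a signature, and signatures are additive. The twisted dual $V^\ast=V^\vee\{1\}$ has signature $(c,d)$. This duality reverses Jordan-H\"older flags and changes every Fargues or Newton slope $\gamma$ to $1-\gamma$. It therefore preserves condition $(4)$ of theorem~\ref{thm:criterion}.

\subsection{Newton slopes of semi-stable modules}

\begin{lem}\label{lem:slopes}
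Let $S$ be semi-stable of signature $(d,c)$ and not isoclinic. Then
\[
c,d\geq2,\qquad t_N^{\max}(S)\leq1-\tfrac1d,\qquad t_N^{\min}(S)\geq\tfrac1c.
\]
\end{lem}

\begin{proof}
Let $\cA$ be the first step of the Newton filtration of $\cE(S)$, with rank $k$ and degree $e$. Then $e/k>d/(c+d)$, so $e\geq1$. The subbundle $\cA'=\cA\cap(S\otimes\cO_X)$ has negative degree. Indeed, otherwise $\cA'=W\otimes\cO_X$ by (B1), so $\cA=\cE(W)$ and $W$ destabilizes $S$. The sheaf $\cA/\cA'$ embeds in $\cE(S)/(S\otimes\cO_X)\simeq C^d$, so its length is at most $\min(k,d)$. Thus $e\leq\min(k,d)-1$. This gives $d\geq2$ and $e/k\leq e/(e+1)\leq1-1/d$. For the remaining claims, apply this to $S^\ast$.
\end{proof}

\begin{lem}\label{lem:examples}
Let $c,d\geq1$.
\begin{enumerate}
\item There is a semi-stable module $P_c$ of signature $(1,c)$.
\item If $(c+d)(c-1)\geq c^2$, there is a semi-stable module $V_{d,c}$ of signature $(d,c)$ with $t_N^{\min}(V_{d,c})\leq1/c$.
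\end{enumerate}
\end{lem}

\begin{proof}
$(1)$ Take for $F$ a line in $C^{1+c}$ which lies in no $E$-rational hyperplane. Then all proper subspaces have degree $0$.

$(2)$ Let $\cG=\cO_X(1/c)$, and choose a subspace $V\subset H^0(X,\cG)$ of dimension $r=c+d$. For a subspace $W\subset V$ of dimension $k$, let $\cG_W$ be the image of $W\otimes\cO_X\to\cG$. Let $\rho(W)$ be the rank of the map $W_C\to\cG|_\infty$ between the fibres at $\infty$. If $\cG_W=\cG$, then $\rho(W)=c$.

Suppose that $\cG_W\neq\cG$. Since $\cG$ is stable of degree $1$, its proper subsheaves have degree $\leq0$. So the kernel of $W\otimes\cO_X\to\cG_W$ has degree $\geq0$. By (B1), it comes from a subspace of $W$, which is zero because $W\subset H^0(X,\cG)$. Thus $\cG_W$ has degree $0$ and rank $k\leq c$. If $k<c$, its saturation also has degree $\leq0$, so $\cG_W$ is a subbundle and $\rho(W)=k$. If $k=c$, then $\cG/\cG_W$ has length $1$ and $\rho(W)\geq c-1$.

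In all cases $\rho(W)\geq kc/r$, and $\rho(V)=c$. Let $F$ be the kernel of $V_C\to\cG|_\infty$. Then $V$ has signature $(d,c)$, and it is semi-stable since $\deg W=k-\rho(W)\leq kd/r$. By the choice of $F$, the map $V\otimes\cO_X\to\cG$ extends to a nonzero map $\cE(V)\to\cG$. Hence $t_N^{\min}(V)\leq1/c$.
\end{proof}

\subsection{Proof of theorem~\ref{thm:C}}

We treat BKF-modules here, and $p$-divisible groups in \ref{sub:pdiv}.

\subsubsection{~}\label{sub:counter}

The modules $V_{3,3}$ and $P_1$ have slope $\frac12$, and $t_N^{\min}(V_{3,3})\leq\frac13$. The modules $V_{2,4}$ and $P_2$ have slope $\frac13$, and $t_N^{\min}(V_{2,4})\leq\frac14$. Lemma~\ref{lem:ext} applies to both pairs. It gives modules of signatures $(4,4)$ and $(3,6)$ for which the conditions of theorem~\ref{thm:criterion} fail, and duality gives one of signature $(6,3)$.

Adding a direct summand of signature $(1,0)$ or $(0,1)$ adds one term at the start or at the end of a Jordan-H\"older flag. So it adds the same slope to both sides of condition $(4)$. Every pair $(d,c)$ with $\frac1c+\frac1d\leq\frac12$ is reached in this way from $(4,4)$, $(3,6)$ or $(6,3)$.

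\subsubsection{~}

Conversely, suppose that $V$ has signature $(d,c)$ and that condition $(3)$ fails. Then $\Ext^1(\cE(S_j),\cE(S_i))\neq0$ for some $i<j$. Write $(d',c')$ and $\lambda'$ for the signature and slope of $S_i$, and $(d'',c'')$ and $\lambda''$ for those of $S_j$. By (B1),
\[
\lambda''\leq\lambda'\qquad\mbox{and}\qquad0\leq t_N^{\min}(S_i)<t_N^{\max}(S_j)\leq1.
\]
The second relation gives $c'\geq1$ and $d''\geq1$. So $0<\lambda''\leq\lambda'<1$, and all four integers are positive. Moreover, $S_i$ and $S_j$ cannot both be isoclinic. By lemma~\ref{lem:slopes}, $d\geq d'+d''\geq3$ and $c\geq c'+c''\geq3$.

If $c,d\geq4$, then $\frac1c+\frac1d\leq\frac12$. By duality, it remains to show that $d=3$ implies $c\geq6$. In this case, one of $S_i$ and $S_j$ has degree $1$ and is isoclinic, while the other has degree $2$ and is not. If $d'=2$, lemma~\ref{lem:slopes} gives
\[
\frac1{c'}<\frac1{1+c''}\leq\frac2{2+c'},
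\]
so $c''+2\leq c'\leq2c''$, whence $c''\geq2$ and $c'\geq4$. If $d''=2$, it gives
\[
\frac2{2+c''}\leq\frac1{1+c'}<\frac12,
\]
so $c'\geq2$ and $c''\geq2c'\geq4$. In both cases $c\geq6$.\qed

\begin{cor}\label{cor:strict}
There are strict inclusions
\[
\uE\big(\Mod_{A,f}^{\varphi,\ast}\otimes E\big)\subsetneq\Modif_X^{ad,\ast}\subsetneq\Modif_X^{ad}.
\]
\end{cor}

\begin{proof}
The steps of the Fargues filtration are extremal, so the first inclusion follows from theorem~\ref{thm:criterion}. It is strict because the module of signature $(4,4)$ in \ref{sub:counter} is semi-stable. For the second, apply lemma~\ref{lem:ext} to $V_{4,3}$ and $P_1$, whose slopes are $\frac47>\frac12$.
\end{proof}

\subsection{Application to $p$-divisible groups}\label{sub:pdiv}

\subsubsection{~}

Let $E=\mathbb{Q}_p$. Dieudonn\'e theory gives a covariant equivalence $H\mapsto M$ between $p$-divisible groups over $\cO_C$ and finite free BKF-modules with $\xi M\subset\varphi^{-1}(M)\subset M$; see \cite[14.4]{SW} and \cite[Theorem 9.8]{Lau}. Under this equivalence, $T=T_p(H)$ and $M/\varphi^{-1}(M)=\Lie H$, and the isocrystal of $M$ is a twist of the Dieudonn\'e isocrystal of the special fibre.

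Let $H\to H'$ be an isogeny with kernel $G$, and set $Y=M'/M$. Fargues's degree of $G$ is the $p$-adic valuation of the determinant of $\Lie H\to\Lie H'$. The cokernel of this map is $Y/\varphi^{-1}(Y)$, and $q\,\ell(\cO_C/p)=1$. So \eqref{eq:deg} gives
\[
\deg G=\deg Y=\delta(T_p(H')).
\]
Thus $t_F(M_n)$ is the Harder-Narasimhan polygon of $H[p^n]$, and $H$ is semi-stable, or of HN-type, if and only if $M$ is. This proves the last assertion of theorem~\ref{thm:C}.

\subsubsection{~}

In the isoclinic case, the isogeny descends to any base field.

\begin{cor}\label{cor:pdiv}
Let $K$ be an extension of $\mathbb{Q}_p$ which is complete for a real valuation extending the $p$-adic one. Let $H$ be a $p$-divisible group over $\cO_K$ with isoclinic special fibre. Then $H/G$ is semi-stable for some finite flat subgroup $G\subset H$ over $\cO_K$.
\end{cor}

\begin{proof}
Take for $C$ the completion of $\overline K$. Let $T=T_p(H)$, and let $\lambda$ be the slope of $V=T[\frac1p]$. By corollary~\ref{cor:isoclinic}, some $M(L)$ is semi-stable. Then all the $M(L)_n$ are semi-stable, so $L$ maximizes $\delta_\lambda$ among all lattices by lemma~\ref{lem:delta}~$(1)$ and $(2)$. By lemma~\ref{lem:delta}~$(3)$, a sum of two maximizers is a maximizer.

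The group $\mathrm{Gal}(\overline K/K)$ acts on the set of lattices with finite orbits. It preserves the heights and degrees of finite flat subgroups, hence it preserves $\delta_\lambda$. The sum $L'$ of the conjugates of $L$ is therefore a Galois stable maximizer, and $M(L')$ is semi-stable. After scaling, $T\subset L'$. Let $G$ be the schematic closure of $L'/T$ in $H$. Then $H/G$ is semi-stable over $\cO_C$, hence over $\cO_K$.
\end{proof}

In particular, in the Rapoport-Zink space of any isoclinic $p$-divisible group, the Hecke translates of the semi-stable locus cover the whole generic fibre, viewed as a Berkovich space.

\begin{thebibliography}{99}

\bibitem{BMS}
B.~Bhatt, M.~Morrow and P.~Scholze.
\newblock Integral $p$-adic Hodge theory.
\newblock {\em Publ. Math. IH\'ES}, 128:219--397, 2018.

\bibitem{CPI}
C.~Cornut and M.~Peche Irissarry.
\newblock Harder-Narasimhan filtrations for Breuil-Kisin-Fargues modules.
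\newblock arXiv:1801.03341. We use the numbering of the version of January 2018.

\bibitem{Fa10}
L.~Fargues.
\newblock La filtration de Harder-Narasimhan des sch\'emas en groupes finis et plats.
\newblock {\em J. Reine Angew. Math.}, 645:1--39, 2010.

\bibitem{Fa19}
L.~Fargues.
\newblock Th\'eorie de la r\'eduction pour les groupes $p$-divisibles.
\newblock arXiv:1901.08270.

\bibitem{FF}
L.~Fargues and J.-M. Fontaine.
\newblock Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique.
\newblock {\em Ast\'erisque}, 406, 2018.

\bibitem{Lau}
E.~Lau.
\newblock Dieudonn\'e theory over semiperfect rings and perfectoid rings.
\newblock {\em Compos. Math.}, 154:1974--2004, 2018.

\bibitem{LWE}
B.~Levin and C.~Wang-Erickson.
\newblock A Harder-Narasimhan theory for Kisin modules.
\newblock arXiv:1606.00914.

\bibitem{Mo}
L.~Mocz.
\newblock A new Northcott property for Faltings height.
\newblock arXiv:1709.06098.

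\bibitem{PI}
M.~Peche Irissarry.
\newblock The reduction of $G$-ordinary crystalline representations with $G$-structure.
\newblock arXiv:1611.08529.

\bibitem{SW}
P.~Scholze and J.~Weinstein.
\newblock {\em Berkeley lectures on $p$-adic geometry}.
\newblock Annals of Mathematics Studies 207, Princeton University Press, 2020.

\bibitem{SV}
F.~Schremmer and E.~Viehmann.
\newblock Affine Deligne-Lusztig varieties beyond the minute case.
\newblock arXiv:2511.08879.

\bibitem{Sh}
X.~Shen.
\newblock Harder-Narasimhan strata and $p$-adic period domains.
\newblock arXiv:1909.02230.

\bibitem{Shr}
V.~Shram.
\newblock Cocompactness in $p$-adic period domains.
\newblock arXiv:2611.40733.

\end{thebibliography}

\end{document}
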